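\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[arrow,matrix,curve]{xy}

\title{On Jacobi-finite quivers from the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

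\begin{abstract}
If a quiver has a reddening sequence, then all its non-degenerate potentials
have finite-dimensional Jacobian algebras. We show that the converse is false
over the complex numbers. The counterexamples form an infinite family of
quivers on the real projective plane. The first is mutation equivalent to
$X_7$ and all the others have infinite mutation type.
\end{abstract}

\maketitle

Br\"ustle, Dupont and P\'erotin~\cite[Proposition~8.1]{BDP} proved that a
quiver with a maximal green sequence has the following property:
\begin{equation} \tag{F} \label{e:F}
\text{every non-degenerate potential has a finite-dimensional Jacobian algebra.}
\end{equation}
Their argument also applies to reddening sequences. Both~\eqref{e:F} and the
existence of a reddening sequence depend only on the mutation
class~\cite{DWZ,Muller}, so one may ask whether they are equivalent.
The standard quivers without reddening sequences do violate~\eqref{e:F}:

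\begin{itemize}
\item
For the Markov quiver, and for the quiver of any once-punctured closed surface,
some non-degenerate potentials have finite-dimensional Jacobian algebras but
others do not~\cite{GLS,Ladkani13};

\item
For quivers with sufficiently many oriented cycles, Golod--Shafarevich
inequalities force all Jacobian algebras to be infinite-dimensional, see for
instance~\cite{ChangTang};

\item
The exceptional quiver $X_7$ of~\cite{DerksenOwen} violates~\eqref{e:F} in
characteristic~$2$, and this is how Ladkani~\cite{Ladkani23} proves that it
has no reddening sequence.
\end{itemize}

In the last case, the potential that is used has a finite-dimensional Jacobian
algebra in every other characteristic~\cite{Ladkani23}. This does not
decide~\eqref{e:F} over $\bC$, since~\eqref{e:F} concerns all non-degenerate
potentials at once. We know of no quiver in the literature that has been
shown to satisfy~\eqref{e:F} and to have no reddening sequence.

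We construct infinitely many such quivers. For $k \geq 2$, take the planar
quiver of the rectangles seed of the Grassmannian $\mathrm{Gr}(k,2k)$ and glue
the boundary of the disc to itself by the antipodal map. The result is a quiver
$Q_k$ on the projective plane with $k^2-k+1$ vertices, and $Q_2$ is the Markov
quiver. The ground field is $\bC$ throughout.

\begin{theorem*}
Let $k \geq 3$ be odd. Then $Q_k$ has no loops or $2$-cycles, and:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:type}
$Q_3$ is mutation equivalent to $X_7$, and for $k \geq 5$ the mutation class
of $Q_k$ is infinite;

\item \label{it:finite}
The Jacobian algebra of \textbf{every} non-degenerate potential on $Q_k$ is
finite-dimensional and weakly symmetric, with all Cartan invariants equal
to~$k$;

\item \label{it:reach}
In the cluster category of any such potential, the canonical cluster-tilting
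object is not connected to its suspension by mutations;

\item \label{it:degree}
If the initial cluster variables are given degree $1$, then all cluster
variables are homogeneous of positive degree;

\item \label{it:red}
$Q_k$ has no reddening sequence.
\end{enumerate}
\end{theorem*}

Thus each odd $k \geq 3$ yields a mutation class on which~\eqref{e:F} holds
and no reddening sequence exists.

The quivers are defined in Section~\ref{sec:comb}. In Section~\ref{sec:face}
we compute the Jacobian algebra of one explicit potential, using the
description of dimer algebras on the disc by Baur, King and Marsh~\cite{BKM}.
Section~\ref{sec:cat} derives the consequences for cluster categories, and
Section~\ref{sec:nondeg} transfers the computation to all non-degenerate
potentials. Parts~\eqref{it:finite}--\eqref{it:red} are deduced in
Section~\ref{sec:red}. Part~\eqref{it:type} follows from
Proposition~\ref{p:infinite} and the example in Section~\ref{sec:small}.

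The obstruction behind parts~\eqref{it:reach}--\eqref{it:red} is the sum of the
coefficients of the index. It was used by
Plamondon~\cite[Example~4.3]{Plamondon13} for the Markov quiver and by
Ladkani~\cite[\S3]{Ladkani13} for once-punctured closed surfaces. There the sum
is constant because every quiver in the mutation class has in-degree and
out-degree $2$ at each vertex. Our classes do not have this property. We
control the sign of the sum through an Euler form instead.

\section{The quivers and their faces}
\label{sec:comb}

Paths are composed from right to left. Let $D_k$ be the quiver with vertices
$\varnothing$ and $(r,s)$ for $1 \leq r,s \leq k$, and with the following
arrows, each of which is given a \emph{weight}:
\[
\begin{array}{lll}
X_{r,s} \colon (r,s) \to (r+1,s) & (r<k) & \text{of weight } s/2k, \\
Y_{r,s} \colon (r,s) \to (r,s+1) & (s<k) & \text{of weight } r/2k, \\
Z_{r,s} \colon (r+1,s+1) \to (r,s) & (r,s<k) & \text{of weight } 1-(r+s+1)/2k, \\
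\omega \colon \varnothing \to (1,1) & & \text{of weight } 1/2k, \\
\xi \colon (k,1) \to \varnothing, \quad \eta \colon (1,k) \to \varnothing
& & \text{of weight } 1/2.
\end{array}
\]
All weights lie strictly between $0$ and $1$, and the weight of a path is the
sum of the weights of its arrows. The quiver $D_3$ is shown below.
\[
\xymatrix@=1.4pc{
{\varnothing} \ar[dr] \\
& {(1,1)} \ar[r] \ar[d] & {(1,2)} \ar[r] \ar[d]
& {(1,3)} \ar[d] \ar@/_1pc/[ulll] \\
& {(2,1)} \ar[r] \ar[d] & {(2,2)} \ar[r] \ar[d] \ar[ul]
& {(2,3)} \ar[d] \ar[ul] \\
& {(3,1)} \ar[r] \ar@/^1pc/[uuul] & {(3,2)} \ar[r] \ar[ul] & {(3,3)} \ar[ul]
}
\]
The quiver $D_k$ divides a disc into faces, all of which are oriented cycles of
weight~$1$:
\begin{align*}
\text{positive faces:} &\quad Z_{r,s}X_{r,s+1}Y_{r,s}
\quad\text{and}\quad \xi X_{k-1,1} \cdots X_{1,1}\omega, \\
\text{negative faces:} &\quad Z_{r,s}Y_{r+1,s}X_{r,s}
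\quad\text{and}\quad \eta Y_{1,k-1} \cdots Y_{1,1}\omega.
\end{align*}
Let $W_D$ be the sum of the positive faces minus the sum of the negative ones.

Number the boundary vertices by $\bZ/2k$, so that $\varnothing$ is $0$, the
vertex $(a,k)$ is $a$ for $1 \leq a \leq k$, and $(k,k-a)$ is $k+a$ for
$1 \leq a < k$. The vertices $a-1$ and $a$ are joined by one boundary arrow.
This arrow and the remaining part of the face containing it are two opposite
paths of weight $1/2$, which we call
\[
x_a \colon a-1 \to a, \qquad y_a \colon a \to a-1 .
\]
The boundary arrows are $x_2,\dots,x_k,x_{2k}$, which lie on positive faces,
and $y_1,y_{k+1},\dots,y_{2k-1}$, which lie on negative faces. No face
contains two of them. All other arrows are called \emph{internal}.

\begin{defn} \label{d:Q}
The quiver $Q_k$ is obtained from $D_k$ as follows.
\begin{itemize}
\item Identify each boundary vertex $a$ with $a+k$.
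\item Identify the arrow $x_{2k}$ with $x_k$, and the arrow $y_{k+1}$ with $y_1$.
\item For $2 \leq a \leq k-1$, delete the arrows $x_a$ and $y_{a+k}$ and merge
their two faces into the quadrilateral $x_{a+k}y_a$.
\end{itemize}
The potential $W_0$ on $Q_k$ is obtained from $W_D$ by substituting
$x_{2k}=x_k$ and $y_{k+1}=-y_1$, and by replacing $x_ay_a-x_{a+k}y_{a+k}$ with
$x_{a+k}y_a$ for $2 \leq a \leq k-1$.
\end{defn}

The arrows of $Q_k$ inherit their weights. The faces of $Q_k$ are oriented
cycles of weight $1$ and length at least $3$, and $W_0$ is a signed sum of all
of them. They are the $2$-cells of a cell decomposition of the real projective
plane with $1$-skeleton $Q_k$. In particular, each arrow lies on two faces.

\begin{lemma} \label{l:comb}
The following statements hold for $Q_k$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:balanced}
At each vertex the in-degree equals the out-degree, and both are at least $2$.

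\item \label{it:corner}
A path of length $2$ lies on at most one face.

\item \label{it:rescale}
By rescaling the arrows, the faces can be multiplied by arbitrary non-zero
scalars, chosen independently of each other.
\end{enumerate}
\end{lemma}
\begin{proof}
Since the faces are oriented, incoming and outgoing arrows alternate around
each vertex. The arrows $X_{r,s}$ and $Y_{r,s}$ leave an interior vertex
$(r,s)$, the arrows $\omega$ and $Z_{k-1,k-1}$ leave the boundary vertex $0$,
and $Y_{a,k-1}$ and $X_{k-1,k-a}$ enter the boundary vertex $a$ for
$1 \leq a<k$. This proves~\eqref{it:balanced}.

The link of a vertex is a circle. If two faces shared a path of length $2$,
the middle vertex of that path would therefore meet only two arrows. So
\eqref{it:corner} follows from~\eqref{it:balanced}.

The second integral homology of the projective plane vanishes, so the faces are
linearly independent as integer combinations of arrows. The homomorphism of
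tori $(\bC^\times)^{\text{arrows}} \to (\bC^\times)^{\text{faces}}$ is thus
surjective, which is~\eqref{it:rescale}.
\end{proof}

\begin{prop} \label{p:infinite}
If $k \geq 5$, then the mutation class of $Q_k$ is infinite.
\end{prop}
\begin{proof}
The full subquiver on the interior vertices $(1,1)$, $(1,2)$, $(2,3)$, $(3,3)$,
$(3,2)$, $(2,1)$, $(4,4)$ is an alternating hexagon with one pendant arrow. It
is acyclic and is neither Dynkin nor extended Dynkin, so its mutation class is
infinite by~\cite{BuanReiten}.
\end{proof}

\section{On the Jacobian algebra of $W_0$}
\label{sec:face}

From here until the end of Section~\ref{sec:red}, $k \geq 3$ is odd. We show
that the graded algebra
\[
J_0=\bC Q_k/(\partial_\alpha W_0 : \alpha \text{ an arrow of } Q_k)
\]
is finite-dimensional. It then coincides with its completion, the Jacobian
algebra $\cP(Q_k,W_0)$.

We begin with the dimer algebra of the disc,
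\[
A=\bC D_k/(\partial_\alpha W_D : \alpha \text{ internal}).
\]
For a vertex $v=(r,s)$ of $D_k$, where $\varnothing=(0,0)$, and for
$0 \leq c \leq 2k$, put
\[
h_v(c)=\frac{k}{4}+\frac{rs}{2k}-\frac{|c-k|}{2}
-\#\{(i,j) : 1 \leq i \leq r,\ 1 \leq j \leq s,\ i-j=c-k\}.
\]
This is a function on $\bZ/2k$ with mean zero and increments $\pm 1/2$. For a
boundary vertex $a$ one finds $h_a(c)=\frac12\dist(a,c)-\frac{k}{4}$, where
$\dist$ is the cyclic distance. Set
\[
\rho(v,w)=\max_c\,\bigl(h_w(c)-h_v(c)\bigr).
\]
The weight of each arrow $v \to w$ of $D_k$ equals $\rho(v,w)$.

The quiver $D_k$ comes from the Postnikov diagram labelled by rectangles,
see~\cite{Scott}. The label of $v$ is the $k$-subset
$\{c : h_v(c)>h_v(c-1)\}$. The corresponding rank one module $M_v$
of~\cite{JKS} can be graded with its generator at $c$ in degree $h_v(c)$. Then
$\Hom(M_v,M_w)$ is free over a polynomial ring in one variable of degree $1$,
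with a generator of degree $\rho(v,w)$. By~\cite[Theorem~10.3]{BKM}, sending
the arrows to these generators identifies $A$ with the endomorphism algebra of
$\bigoplus_v M_v$. Moreover, the labels of a Postnikov diagram are pairwise
weakly separated~\cite{Scott}. In our notation these results read as follows.

\begin{theorem}[\cite{BKM,Scott}] \label{t:disc}
Let $v,w$ be vertices of $D_k$ and let $\varphi=h_w-h_v$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item
The weights of the paths from $v$ to $w$ are precisely the numbers
$\rho(v,w)+m$ with $m \in \bZ_{\geq 0}$. Such paths are equal in $A$ if they
have the same weight, and one path of each weight gives a basis of $e_wAe_v$.

\item \label{it:weaksep}
Among the increments of $\varphi$, those equal to $1$ and those equal to $-1$
lie in disjoint cyclic intervals. Hence the number $d(v,w)$ of increments equal
to $1$ is $\max\varphi-\min\varphi$.
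\end{enumerate}
\end{theorem}

Since all increments of $h_v$ and $h_w$ are $\pm1/2$, a boundary vertex $a$
satisfies $\rho(a,w)=\frac{k}{4}+h_w(a)$ and
$\rho(v,a)=\frac{k}{4}-h_v(a+k)$. Therefore
\begin{equation} \label{e:cross}
\rho(v,a)+\rho(a+k,w)=\tfrac{k}{2}+\varphi(a+k).
\end{equation}

Let $u \in A$ be the central element which at each vertex is a closed path of
weight $1$. Let $e$ be the sum of the boundary idempotents, and write
$x=\sum x_a$ and $y=\sum y_a$. By Theorem~\ref{t:disc} we have $xy=yx=ue$ and
$x^k=y^k$, and $eAe$ is spanned by the elements $x^iy^je_a$. Put
\[
\bar A=A/(x^k), \qquad \bar B=e\bar Ae .
\]
The elements $x^iy^je_a$ with $0 \leq i,j<k$ form a basis of $\bar B$. Hence
\[
\sigma(e_a)=e_{a+k}, \qquad \sigma(x)=x, \qquad \sigma(y)=-y
\]
defines an automorphism $\sigma$ of $\bar B$ with $\sigma^2=1$.

Let $N$ be the quotient of $\bar Ae \otimes_{\bC} e\bar A$ by the relations
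$p\sigma(b) \otimes q=p \otimes bq$ for $b \in \bar B$. It is an
$\bar A$-bimodule. We make $\Lambda=\bar A \oplus N$ into an algebra by setting
\[
(p \otimes q)(p' \otimes q')=p\,\sigma(qp')\,q' .
\]
This product is well defined and associative, as both ways of multiplying three
tensors give $p\,\sigma(qp') \otimes \sigma(q'p'')q''$. The element
$\tau=e \otimes e$ satisfies $\tau^2=e$ and $\tau b=\sigma(b)\tau$ for
$b \in \bar B$, and $p \otimes q=p\tau q$.

\begin{lemma} \label{l:glue}
Choose a lift to $D_k$ of each vertex of $Q_k$. Then
$e_wJ_0e_v \cong e_w\Lambda e_v$ for all vertices $v,w$ of $Q_k$. The
isomorphism takes a path to the same sequence of arrows in $D_k$, with $\tau$
inserted wherever one has to pass from $a$ to $a+k$.
\end{lemma}
\begin{proof}
In a representation $V$ of $Q_k$, let the arrows of $D_k$ that were removed in
Definition~\ref{d:Q} act according to
\begin{equation} \label{e:glue}
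x_{a+k}=x_a, \qquad y_{a+k}=-y_a .
\end{equation}
The derivatives of $W_0$ by the internal arrows then become those of $W_D$.
Its derivatives by $x_k$ and $y_1$ are $y_k+y_{2k}$ and $x_{k+1}-x_1$, and their
vanishing gives the two remaining instances of~\eqref{e:glue}. So a
$J_0$-module is the same as an $A$-module $V$ with $V_a=V_{a+k}$
satisfying~\eqref{e:glue} for all $a$.

In such a module, comparing the relations $x^k=y^k$ at $a$ and at $a+k$ gives
$x^k=(-1)^kx^k$, so $x^k$ acts as zero. Letting $\tau$ act by the identity maps
$V_a \to V_{a+k}$ turns $V$ into a $\Lambda$-module. Conversely, in any
$\Lambda$-module we can use $\tau$ to identify $V_a$ with $V_{a+k}$, and
then~\eqref{e:glue} holds. The two module categories are thus equivalent,
compatibly with the functors $V \mapsto V_v$. The lemma follows by taking
natural transformations between these functors.
\end{proof}

\begin{prop} \label{p:cartan}
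For all vertices $v,w$ of $D_k$,
\[
\dim e_w\bar Ae_v=k-d(v,w), \qquad \dim e_wNe_v=d(v,w).
\]
Consequently $\dim e_wJ_0e_v=k$ for all vertices $v,w$ of $Q_k$.
\end{prop}
\begin{proof}
The path $x^k$ leads from $a$ to $a+k$ and has weight $k/2$.
By~\eqref{e:cross}, the smallest weight of a path from $v$ to $w$ factoring
through it is $k+\min\varphi$. The smallest weight of any path from $v$ to $w$
is $\max\varphi$. The first formula now follows from Theorem~\ref{t:disc}.

For the second, we claim that $e_wNe_v$ is the quotient of
$\bigoplus_a e_wAe_{a+k} \otimes_{\bC} e_aAe_v$ by the relations
\begin{equation} \label{e:tensor}
px \otimes q=p \otimes xq, \qquad -py \otimes q=p \otimes yq .
\end{equation}
Indeed, together with $x^k=y^k$ these imply
$px^k \otimes q=0=p \otimes x^kq$, so it makes no difference to use $A$ in place
of $\bar A$.

The relations~\eqref{e:tensor} also give $p \otimes uq=-pu \otimes q$. Let
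$q_a \colon v \to a$ and $p_a \colon a+k \to w$ be paths of minimal weight.
Imposing only the relations involving $u$ leaves the free $\bC[u]$-module on the
$2k$ elements $z_a=p_a \otimes q_a$, with $u$ acting on the left factor. There
are $\alpha_a,\beta_a \in \{0,1\}$ such that
\begin{align*}
x_aq_{a-1}&=u^{\alpha_a}q_a, & y_aq_a&=u^{1-\alpha_a}q_{a-1}, \\
p_ax_{a+k}&=u^{\beta_a}p_{a-1}, & p_{a-1}y_{a+k}&=u^{1-\beta_a}p_a .
\end{align*}
Comparing weights and using~\eqref{e:cross}, we get
\begin{equation} \label{e:ab}
\sum_a\alpha_a=k, \qquad \beta_a-\alpha_a=\varphi(a+k)-\varphi(a+k-1).
\end{equation}
Over $\bC[u]$, the relations~\eqref{e:tensor} are generated by
\[
u^{\beta_a}z_{a-1}=(-u)^{\alpha_a}z_a, \qquad
-u^{1-\beta_a}z_a=(-u)^{1-\alpha_a}z_{a-1}.
\]
In each of the four cases for $(\alpha_a,\beta_a)$, this pair is equivalent to
the single relation
\[
u^{\beta_a-m_a}z_{a-1}=(-1)^{\alpha_a}u^{\alpha_a-m_a}z_a,
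\qquad m_a=\min(\alpha_a,\beta_a).
\]
So $e_wNe_v$ is the cokernel of a cyclic bidiagonal $2k \times 2k$ matrix over
$\bC[u]$. By~\eqref{e:ab}, the exponents $\beta_a-m_a$ add up to $d(v,w)$, and so
do the exponents $\alpha_a-m_a$. The determinant is therefore
\begin{equation} \label{e:det}
\pm\bigl(1-(-1)^k\bigr)u^{d(v,w)}=\pm2u^{d(v,w)},
\end{equation}
and the cokernel has dimension $d(v,w)$. The last assertion follows from
Lemma~\ref{l:glue}.
\end{proof}

\section{On the cluster categories}
\label{sec:cat}

In this section $W$ is a potential on $Q_k$ whose terms have length at least $3$
and which satisfies
\begin{equation} \label{e:star}
\dim e_w\cP(Q_k,W)e_v=k \qquad \text{for all vertices } v,w.
\end{equation}
By Proposition~\ref{p:cartan}, this includes $W_0$.

Let $\Gamma$ be the complete Ginzburg dg algebra of $(Q_k,W)$, and let $\cC$ be
the cluster category, with suspension $\Sigma$. It is $\Hom$-finite and
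$2$-Calabi--Yau. The image $T=\bigoplus_v T_v$ of $\Gamma$ is a cluster-tilting
object with endomorphism algebra $\cP(Q_k,W)$. The quotient functor
$\per\Gamma \to \cC$ is fully faithful on cones of morphisms in $\add\Gamma$.
For these facts see~\cite{Amiot} and~\cite[Appendix]{KellerYang}.

Every object $X$ lies in a triangle $T^1 \to T^0 \to X \to \Sigma T^1$ with
$T^0,T^1 \in \add T$, and its \emph{index} is $\ind X=[T^0]-[T^1]$. We write
$\deg X$ for the sum of the coefficients of $\ind X$ in the basis $[T_v]$.
We use two results on indices. First, a rigid object is determined up to
isomorphism by its index~\cite[Theorem~2.3]{DehyKeller}. Second,
by~\cite[\S3]{Palu},
\begin{equation} \label{e:palu}
\ind X+\ind\Sigma^{-1}X=\pm B \cdot \underline{\dim}\,\Hom(T,X),
\end{equation}
where $B$ is the skew-symmetric matrix of $Q_k$ and the sign depends only on
conventions.

\begin{lemma} \label{l:period}
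Every rigid object $X$ of $\cC$ satisfies $\Sigma^2X \cong X$. The algebra
$\cP(Q_k,W)$ is weakly symmetric, and $H^{-1}(\Gamma)=0$.
\end{lemma}
\begin{proof}
By~\eqref{e:star}, the dimension vector of $\Hom(T,T_v)$ is $(k,\dots,k)$. It
lies in the kernel of $B$ by Lemma~\ref{l:comb}\eqref{it:balanced}.
So~\eqref{e:palu} gives $\ind\Sigma^{-1}T_v=-[T_v]=\ind\Sigma T_v$, whence
$\Sigma^2T_v \cong T_v$. It follows that $X$ and $\Sigma^2X$ always have the
same index, which proves the first claim.

The projective module $\Hom(T,T_v)$ is isomorphic to
$\Hom(T,\Sigma^2T_v) \cong D\Hom(T_v,T)$, the injective module at the same
vertex. Finally,
\[
H^{-1}(\Gamma)=\Hom_{\per\Gamma}(\Sigma\Gamma,\Gamma)
\cong \Hom_{\cC}(T,\Sigma^{-1}T) \cong \Hom_{\cC}(T,\Sigma T)=0. \qedhere
\]
\end{proof}

The form in the next lemma is the usual Euler form of a $2$-periodic category,
also known as the Herbrand difference.

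\begin{lemma} \label{l:euler}
For rigid objects $X$ and $Y$,
\[
\dim\Hom(X,Y)-\dim\Hom(X,\Sigma Y)=k \cdot \deg X \cdot \deg Y .
\]
\end{lemma}
\begin{proof}
Denote the left hand side by $\chi(X,Y)$. It is symmetric, by the Calabi--Yau
property and Lemma~\ref{l:period}. The triangle defining $\ind X$ gives an exact
sequence
\begin{multline*}
\Hom(X,Y) \to \Hom(T^0,Y) \to \Hom(T^1,Y) \to \Hom(X,\Sigma Y) \\
\to \Hom(T^0,\Sigma Y) \to \Hom(T^1,\Sigma Y) \to \Hom(X,\Sigma^2Y)
\to \Hom(T^0,\Sigma^2Y).
\end{multline*}
As $\Sigma^2Y \cong Y$, the first and last maps have isomorphic kernels. Hence
$\chi(X,Y)=\chi(T^0,Y)-\chi(T^1,Y)$. By symmetry, $\chi(X,Y)$ is bilinear in
$\ind X$ and $\ind Y$, and $\chi(T_v,T_w)=k$ by~\eqref{e:star}.
\end{proof}

\begin{prop} \label{p:positive}
If a cluster-tilting object is reachable from $T$ by mutations, then all its
indecomposable summands $X$ have $\deg X>0$. In particular $\Sigma T$ is not
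reachable from $T$.
\end{prop}
\begin{proof}
Let $X,Y$ be indecomposable summands of one cluster-tilting object.
Lemma~\ref{l:euler} gives
\[
k(\deg X)^2=\dim\Hom(X,X)>0, \qquad k\deg X\deg Y=\dim\Hom(X,Y) \geq 0 .
\]
So the degrees of the summands are non-zero and have a common sign. A mutation
keeps all summands but one, so it does not change this sign. The sign is
positive for $T$ and negative for $\Sigma T$.
\end{proof}

\section{On non-degenerate potentials}
\label{sec:nondeg}

We show that~\eqref{e:star} holds for every non-degenerate potential. The first
step is to find the cycles of small weight.

\begin{lemma} \label{l:cycles}
An oriented cycle in $Q_k$ has weight at least $1$, with equality only if it is
a face. If its weight is less than $k/2$, then the weight is an integer.
\end{lemma}
\begin{proof}
Write a cycle $c$ at $v$ as $c_m\tau \cdots \tau c_1\tau c_0$ with paths $c_i$ in
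$D_k$, as in Lemma~\ref{l:glue}. For $0<i<m$ the path $c_i$ joins two boundary
vertices, so in $A$ it equals a monomial in $x$ and $y$ of the same weight. We
may replace $\tau c_i\tau$ by the same monomial with its endpoints shifted
by~$k$. This preserves the weight of $c$, and preserves its image in $\Lambda$
up to sign.

Repeating this, we reach $m \leq 1$. If $m=1$, the weight is at least $k/2$,
by~\eqref{e:cross} with $\varphi=0$. If $m=0$, we have a closed path in $D_k$,
and its weight is a positive integer. It remains to treat cycles of weight $1$.
By what we have just seen, they are all equal to $\pm ue_v$, which is non-zero by
Proposition~\ref{p:cartan}.

The ideal defining $J_0$ is spanned by the elements $\pm pfq \pm pf'q$, where
$p,q$ are paths and $\alpha f$, $\alpha f'$ are the two faces containing an
arrow $\alpha$. Suppose that $pfq$ runs once around a face. Since $f$ has length
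at least $2$, Lemma~\ref{l:comb}\eqref{it:corner} shows that this face is
$\alpha f$. Then one of $p,q$ is $\alpha$ and the other is trivial, so $pf'q$
also runs once around a face.

Thus in each spanning element, either both terms are faces or neither is. If a
cycle $c$ of weight $1$ at $v$ were not a face, the relation $c=\pm F$ with a face
$F$ at $v$ would force $F=0$ in $J_0$. This contradicts $ue_v \neq 0$.
\end{proof}

\begin{lemma} \label{l:full}
The quiver $Q_k$ has no loops or $2$-cycles. Every face has distinct vertices,
and the full subquiver on these vertices consists of the face alone.
\end{lemma}
\begin{proof}
For $k=3$ this is visible in Example~\ref{ex:X7}. Let $k \geq 5$. By
Lemma~\ref{l:cycles}, every cycle of weight less than $2$ is a face, and so has
length at least $3$. This excludes loops and $2$-cycles. A face with a repeated
vertex would contain a cycle of weight less than $1$.

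Suppose that an arrow $\alpha \colon v \to w$ joins two vertices of a face $F$
without lying on $F$, and let $p$ be the part of $F$ from $w$ to $v$. The cycle
$\alpha p$ has weight less than $2$, so it is a face different from $F$. Then $p$
has length at least $2$ and lies on two faces, contradicting
Lemma~\ref{l:comb}\eqref{it:corner}.
\end{proof}

\begin{prop} \label{p:leading}
After rescaling the arrows, every non-degenerate potential on $Q_k$ is cyclically
equivalent to $W_0+W_+$, where all terms of $W_+$ have weight greater than $1$.
\end{prop}
\begin{proof}
Every face $F$ occurs in a non-degenerate potential $W$, by Lemma~\ref{l:full} and
the following standard argument, cf.~\cite[\S2]{GLS}. The restriction of $W$ to the
vertices of $F$ is a power series in $F$, and it is non-degenerate
by~\cite[Corollary~22]{Labardini}. Mutating successively at all but two of these
vertices produces a $2$-cycle, which cancels only if the coefficient of $F$ is
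non-zero.

By Lemma~\ref{l:comb}\eqref{it:rescale} we can make the coefficients of the faces
agree with those in $W_0$. All other cycles have weight greater than $1$ by
Lemma~\ref{l:cycles}.
\end{proof}

\begin{prop} \label{p:flat}
If $W=W_0+W_+$ and all terms of $W_+$ have weight greater than $1$, then $W$
satisfies~\eqref{e:star}.
\end{prop}
\begin{proof}
The Ginzburg dg algebras of $W$ and $W_0$ have the same underlying graded algebra
$\Gamma$. It is generated by the arrows $\alpha$ in degree $0$, reverse arrows
$\alpha^*$ in degree $-1$ and loops $t_v$ in degree $-2$. Give $t_v$ weight $1$,
and give $\alpha^*$ the weight for which $\alpha\alpha^*$ has weight $1$. All
generators have weights in $\frac{1}{2k}\bZ_{>0}$, so $\Gamma$ is the product of
its finite-dimensional weight spaces. The differential $d_0$ defined by $W_0$
preserves weights, and the differential $d$ defined by $W$ differs from $d_0$ by
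terms that raise weights. The two closed Jacobian ideals are $I=d(\Gamma^{-1})$
and $I_0=d_0(\Gamma^{-1})$.

We claim that the components of lowest weight of the non-zero elements of $I$ are
exactly the non-zero homogeneous elements of $I_0$. If $g$ is homogeneous and
$d_0g \neq 0$, then $d_0g$ is the lowest component of $dg$.

Conversely, let $0 \neq f \in I$. Among all $g$ with $dg=f$, choose one whose
lowest component $g_0$ has the largest possible weight. This can be done, since
that weight is at most the lowest weight in $f$. Suppose that $d_0g_0=0$.
Lemma~\ref{l:period} for $W_0$ says that $H^{-1}(\Gamma,d_0)=0$, so
$g_0=d_0\zeta$ with $\zeta$ homogeneous. Then $g-d\zeta$ contradicts the choice of
$g$. Hence $d_0g_0 \neq 0$, and this is the lowest component of $f$.

By the claim, the associated graded algebra of $\cP(Q_k,W)$ for the weight
filtration is $J_0$. The filtration is separated because $I$ is closed. Now apply
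Proposition~\ref{p:cartan}.
\end{proof}

\section{On reddening sequences}
\label{sec:red}

\begin{proof}[Proof of parts~\eqref{it:finite}--\eqref{it:red} of the theorem]
By Lemma~\ref{l:full}, $Q_k$ has no loops or $2$-cycles, so it has non-degenerate
potentials~\cite[Corollary~7.4]{DWZ}. Let $W$ be any of them. It
satisfies~\eqref{e:star} by Propositions~\ref{p:leading} and~\ref{p:flat}.
Part~\eqref{it:finite} follows from this and Lemma~\ref{l:period}, and
part~\eqref{it:reach} follows from Proposition~\ref{p:positive}.

By Lemma~\ref{l:comb}\eqref{it:balanced}, giving degree $1$ to the initial cluster
variables defines a grading of the cluster algebra. The degree of a cluster
variable is the sum of the entries of its $g$-vector. Since $W$ is non-degenerate,
the $g$-vectors are the indices of the indecomposable summands $X$ of the
cluster-tilting objects reachable from $T$, see~\cite{Plamondon11}. (With the
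opposite convention they are the vectors $-\ind\Sigma^{-1}X$, whose entries have
the same sum by~\eqref{e:palu}.) So Proposition~\ref{p:positive} gives
part~\eqref{it:degree}.

At the end of a reddening sequence the $C$-matrix is minus a permutation
matrix~\cite{BDP,Muller}. The $G$-matrix is its inverse
transpose~\cite{NakanishiZelevinsky}, so every variable in the final cluster would
have degree $-1$. This contradicts part~\eqref{it:degree} and proves
part~\eqref{it:red}.
\end{proof}

\begin{cor}
Let $k \geq 3$ be odd. Every quiver mutation equivalent to $Q_k$
satisfies~\eqref{e:F} over $\bC$ and has no reddening sequence.
\end{cor}
\begin{proof}
Property~\eqref{e:F} is invariant under mutation by~\cite{DWZ}, see
also~\cite[\S4]{Ladkani13}. The existence of a reddening sequence is invariant
by~\cite{Muller}.
\end{proof}

\begin{remark}
The determinant~\eqref{e:det} vanishes if $k$ is even or if the characteristic is
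$2$. This agrees with the failure of~\eqref{e:F} for the Markov quiver $Q_2$, and
for $X_7$ in characteristic $2$. We do not know whether a quiver
satisfying~\eqref{e:F} over fields of \emph{all} characteristics must have a
reddening sequence.
\end{remark}

\section{The two smallest quivers}
\label{sec:small}

\begin{example}
The quiver $Q_2$ has the interior vertex $(1,1)$ and the boundary vertices $0$ and
$1$. Its arrows are $\omega,Z_{1,1} \colon 0 \to (1,1)$, then
$X_{1,1},Y_{1,1} \colon (1,1) \to 1$, and finally $\xi,\eta \colon 1 \to 0$. This
is the Markov quiver.
\end{example}

\begin{example} \label{ex:X7}
Name the seven vertices of $Q_3$ as follows:
\begin{align*}
i_1&=(1,2), & i_2&=(2,1), & i_3&=\varnothing=(3,3), & c&=(2,2), \\
o_1&=(1,3)=(3,2), & o_2&=(2,3)=(3,1), & o_3&=(1,1).
\end{align*}
The fifteen arrows are
\[
i_m \to c, \qquad c \to o_m, \qquad i_m \to o_m, \qquad o_m \to i_l \quad (l \neq m).
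\]
The faces are the six triangles $c \to o_m \to i_l \to c$ and the three
quadrilaterals $i_m \to o_m \to i_l \to o_l \to i_m$, where $l \neq m$. Each of them
is a full subquiver.

Mutation at $c$ doubles the arrows $i_m \to o_m$ and cancels the arrows
$o_m \to i_l$. What remains is three cycles
$c \to i_m \rightrightarrows o_m \to c$ sharing the vertex $c$, which is the quiver
$X_7$. This completes the proof of part~\eqref{it:type} of the theorem.
\end{example}

\end{document}
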